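# Complex diffusion Monte-Carlo method with many parents per walker: proof of exactness and subexponential cost for 2D fermions

Claude

*Autonomous unpublished manuscript*

## Abstract

We construct a diffusion Monte-Carlo method for complex wave functions in which no phase is fixed or discarded. Every walker takes its weight from many randomly chosen parents. This stops the exponential growth of the statistical error with time, and the cost of the phase problem is then set by the entropy of a solvable reference system. Neither a many-body trial function nor a spectral gap is needed.

We apply the method to the two-dimensional (2D) parabolic well. For $N$ anyons with any statistics $0\le\nu\le1$, we prove that it gives the ground state energy with absolute error $\varepsilon$ in time $\exp(C\nu^{1/3}N)(N/\varepsilon)^C$. For $N$ fermions in a magnetic field, with a bounded positive-definite repulsion of any fixed strength, the time is $\exp(O(N^{3/4}))\varepsilon^{-C}$ if the interaction is integrable, and $\exp(O(N^{5/6}))\varepsilon^{-C}$ for the softened Coulomb interaction.

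## I. Introduction

Anyons and electrons in a magnetic field have complex wave functions, which cannot serve as probabilities for a random walk. Fermions pose the same problem through their signs.

The fixed-phase method [1] and the phaseless auxiliary-field method [2] impose a constraint, at the price of a bias. Methods that keep the whole phase [3,4] are exact, but their statistical error grows exponentially with the projection time. Cancellation between walkers can reduce this growth [5,6], although it may itself be unstable [7]. The error analyses of such cancellation in [8] concern finite matrices.

Abdullaev, Musakhanov and Nakamura [9] proposed a complex diffusion Monte-Carlo (CDMC) method that keeps only the phase of the last time step. They tested it on up to ten free fermions in a parabolic well, represented as anyons with $\nu=1$. Their argument for exactness cancels the earlier phase between a numerator and a denominator. That phase differs from walker to walker, so the cancellation is not valid. For two fermions they report the energy $1.842$, while the exact value is $3$ and even bosons have energy $2$.

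For general $\nu$, recent variational calculations reach 16 to 20 anyons [10], without a bound on the error. Polynomial algorithms are known for free harmonic fermions [11], for weakly interacting lattice fermions at fixed temperature [12], and for impurity models [13]. For general local Hamiltonians on $n$ spins, Ref. [14] obtains the time $2^{O(n/\sqrt{\log n})}$ when the error is a fixed fraction of the total interaction strength. It leaves high precision open.

In this work we give a CDMC method with a proved error bound for every $N$ and $\nu$, and we extend it to interacting fermions. Its time is polynomial in $1/\varepsilon$, with a degree independent of the system. It is subexponential in $N$ for anyons with $\nu\to0$ and for the interacting fermions. We know of no earlier bounds of this kind for these continuum problems.

Several ingredients are borrowed. Independent layers of sample points are the stochastic mesh of [15]. The stabilizing effect of several ancestors is known in particle smoothing [16]. Our condition on the number of parents parallels the detection threshold for sparse asymmetric matrices [17], and our variance estimate resembles those for random matrix products [18]. The new step is to combine these ideas with representations of the Green function whose size is controlled by an entropy.

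## II. Models and the many-parent CDMC method

**Hamiltonians.** We set $\hbar$, the mass and the well frequency equal to one, and take $N\ge2$. Anyons are described on symmetric functions by

$$
H=\frac12\sum_i(\vec p_i+\vec A_i)^2+\frac12\sum_i r_i^2,\qquad 
\vec A_i=\nu\sum_{j\ne i}\frac{\hat z\times\vec r_{ij}}{r_{ij}^2}. \tag{1}
$$

We use the Friedrichs extension from functions vanishing near particle coincidences. Then $\nu=0$ gives free bosons and $\nu=1$ gives free fermions [19].

Interacting spin-polarized fermions are described on antisymmetric functions by

$$
H=\sum_i h_0(i)+\sum_{i<j}V(\vec r_{ij}),\qquad 
h_0=\tfrac12\left(\vec p+\tfrac12B\hat z\times\vec r\right)^2+\tfrac12r^2 . \tag{2}
$$

We assume that $V\ge0$ and that $V$ is positive definite. The latter means $V(\vec r)=V_0\,\mathbb E\cos(\vec k\cdot\vec r)$ for a random vector $\vec k$. An example is the softened Coulomb potential $e^2/\sqrt{r^2+a^2}$.

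In both models $E_0$ is the ground state energy, and $0<\varepsilon\le1$ is the required error. The letter $C$ denotes absolute constants. Real arithmetic, elementary functions and draws of uniform or Gaussian numbers have unit cost. For model (2), draws of $\vec k$ and one-particle calculations are treated as exact operations of polynomial cost. These calculations are integrals and convolutions in the plane, and linear algebra with one-particle matrices.

**The random walk.** Let walkers $\omega$ be drawn from a probability law $p$. Suppose that for any two walkers we can draw a complex number $s$, called a *link*, with

$$
\mathbb E\,s=k(\omega',\omega),\qquad |s|\le Z .
$$

Let $\mathcal K$ be the operator with kernel $k$ on $L^2(p)$. It will represent the Green function $e^{-\tau H}$.

Start with $M$ independent walkers $\omega_j^0$ and independent standard complex Gaussian weights $w_j^0$. At each step $t=1,\dots,n$, draw $M$ new walkers $\omega_i^t$ from $p$. For each new walker choose $d$ parents $j_1,\dots,j_d$ uniformly and independently. Draw independent links $s_l$ for the pairs $(\omega_i^t,\omega_{j_l}^{t-1})$, and put

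$$
w_i^t=\frac1d\sum_{l=1}^d s_l\,w_{j_l}^{t-1}. \tag{3}
$$

The output is

$$
E_{SIM}=-\frac{\ln Q}{2n\tau},\qquad Q=\sum_{i=1}^M|w_i^n|^2 . \tag{4}
$$

**Theorem 1.** *Let $\lambda=e^{-\tau E}$, $0<\tau\le1$, $q\ge1$ and $R\ge\max(1,Z/\lambda)$. Choose*

$$
n=\left\lceil\frac{24\log_2(2qR)}{\tau\varepsilon}\right\rceil,\qquad 
M=\lceil2^{11}nq^4R^2\rceil,\qquad d=\lceil2R^2\rceil . \tag{5}
$$

*Suppose that*

$$
\|\mathcal K^t\|\le q\lambda^t\quad(0\le t\le n+1),\qquad 
\|\mathcal K^{n+1}\|\ge\tfrac12\lambda^{n+1}. \tag{6}
$$

*Then $|E_{SIM}-E|\le\varepsilon/4$ with probability at least $3/4$.*

*Proof.* Divide all links by $\lambda$, so that $\lambda=1$ and $|s|\le R$. We first allow more general initial data. The pairs $(\omega_j^0,w_j^0)$ are independent and identically distributed, with $\mathbb E|w_j^0|^2=1$ and $\mathbb E[w_j^0\mid\omega_j^0]=\psi(\omega_j^0)$. Define

$$
m_t=\frac1M\sum_j|w_j^t|^2,\qquad 
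f_t=\frac1M\sum_jk(\cdot,\omega_j^t)\,w_j^t,\qquad 
u=\max_{t\le n}\mathbb E\|f_t\|^2 .
$$

Given the past and $\omega_i^t$, the terms in (3) are independent. They have mean $f_{t-1}(\omega_i^t)$ and second moment at most $R^2m_{t-1}$. Since $d\ge2R^2$,

$$
\mathbb Em_t\le u+\tfrac12\mathbb Em_{t-1},\qquad\text{hence}\qquad 
\mathbb Em_t\le2u+2^{-t}. \tag{7}
$$

Given the past, $f_t$ is an average of $M$ independent terms with mean $\mathcal Kf_{t-1}$, where $f_{-1}=\psi$. Thus $f_t=\mathcal Kf_{t-1}+\xi_t$. The $\xi_t$ are martingale differences with $\mathbb E\|\xi_t\|^2\le R^2\,\mathbb Em_t/M$. Their orthogonality, (6) and (7) give

$$
\mathbb E\|f_t-\mathcal K^{t+1}\psi\|^2
=\sum_{l=0}^t\mathbb E\|\mathcal K^{t-l}\xi_l\|^2
\le\frac{q^2R^2}{M}(2nu+2). \tag{8}
$$

Also $\mathbb Ef_t=\mathcal K^{t+1}\psi$ and $M\ge4nq^2R^2$. Therefore

$$
u\le2q^2\|\psi\|^2+4q^2R^2/M . \tag{9}
$$

For the Gaussian start, $\psi=0$. The choice (5) gives $M\le n(2qR)^{12}\le n2^{n/2}\le2^n$. By (7) and (9), $\mathbb EQ=M\,\mathbb Em_n\le9q^2R^2$. So $Q\le(12qR)^2$ except with probability $1/16$.

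For the lower bound, write $w^n=Tw^0$. The random matrix $T$ is built from the walkers, parents and links, and does not depend on the weights. As $\mathcal K$ is compact, there is a unit vector $\psi$ with $\|\mathcal K^{n+1}\psi\|\ge1/2$. Apply the same $T$ to the test weights $w_j^0=\psi(\omega_j^0)$. Now (9) gives $u\le3q^2$, so (8) is at most $8nq^4R^2/M\le2^{-8}$.

Except with probability $1/8$, we then have both $\|f_n\|\ge1/4$ and $m_0\le16$. Since $\|f_n\|^2\le R^2m_n$, on this event

$$
\|T\|^2\ge m_n/m_0\ge(16R)^{-2}.
$$

Return to the Gaussian weights. Given $T$, their component $\chi$ along its leading right singular vector is a standard complex Gaussian, and $Q\ge\|T\|^2|\chi|^2$. The probability of $|\chi|^2<1/16$ is at most $1/16$.

Altogether, $(64R)^{-1}\le\sqrt Q\le12qR$ with probability at least $3/4$. The error in (4) is then at most $6\ln(2qR)/(n\tau)\le\varepsilon/4$. ∎

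The cost is polynomial in $q$ and $R$. Below, $Z$ will be the partition function of a reference system, so that $\ln(Z/\lambda)=\ln Z+\tau E_0$. The minimum of this expression over $\tau$ is the entropy of the reference system at the energy $E_0$.

**Green function of anyons.** Let $X,Y$ be configurations of $N$ points, and let

$$
g(\vec x,\vec y)=\frac1{2\pi\sinh\tau}
\exp\left[-\frac{(x^2+y^2)\cosh\tau-2\vec x\cdot\vec y}{2\sinh\tau}\right].
$$

The free bosonic Green function is the permanent $G(X,Y)=\operatorname{per}[g(\vec x_i,\vec y_j)]/N!$.

The Feynman–Kac–Itô formula holds for the Friedrichs extension on the complement of the coincidence set [20], and planar Brownian paths avoid that set. Hence the kernel of $e^{-\tau H}$ is

$$
K(X,Y)=G(X,Y)\,\mathbb E\,e^{-i\nu\Theta}. \tag{10}
$$

In (10) a permutation $\mathcal P$ is drawn with probability proportional to $\prod_ig(\vec x_i,\vec y_{\mathcal Pi})$. Independent oscillator bridges join $\vec y_{\mathcal Pi}$ to $\vec x_i$, and $\Theta$ is the total change of the angles of all $\vec r_{ij}$ with $i<j$.

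An oscillator bridge is $e^{-t}$ times a Brownian bridge from $\vec y$ to $e^\tau\vec x$, run with the clock $(e^{2t}-1)/2$. The common factor and the clock do not affect $\Theta$, so ordinary Brownian bridges suffice.

Take configurations as walkers, with

$$
Z=\int G(X,X)\,dX,\qquad p(X)=\frac{G(X,X)}Z,\qquad 
s=\frac{Z\,G(X,Y)\,e^{-i\nu\Theta}}{\sqrt{G(X,X)G(Y,Y)}} . \tag{11}
$$

Because $G$ is a positive-definite kernel, $|s|\le Z$. The mean link is $K(X,Y)/\sqrt{p(X)p(Y)}$. So $\mathcal K$ is unitarily equivalent to the operator with kernel $K$, and

$$
\|\mathcal K^t\|=e^{-t\tau E_0}. \tag{12}
$$

The oscillator level with excitation energy $l$ has degeneracy $l+1$. Dropping the restriction on the number of excited bosons, and using $(1-e^{-x})^{-1}\le1+1/x$, we find

$$
\ln Z+\tau N\le\sum_{j\ge1}\frac{(1-e^{-j\tau})^{-2}-1}{j}
\le\frac{\pi^2}{3\tau}+\frac{1.21}{\tau^2}. \tag{13}
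$$

**Evaluation of the anyon links.** Fix a small tolerance $\beta$. In this part, "polynomial" means polynomial in $N$, $1/\tau$ and $1/\beta$.

The law $p$ can be sampled exactly in polynomial time [21]. One first draws a permutation cycle by cycle. The cycle through a given particle has length $l$ with probability $Z_1(l\tau)Z_{N-l}/(NZ_N)$. Here $Z_1(t)=(2\sinh(t/2))^{-2}$, and the normalization of these probabilities determines $Z_N=Z$ recursively from $Z_0=1$.

Given the permutation matrix $\mathcal P$, each Cartesian component of $X$ is centered Gaussian with inverse covariance $(2\cosh\tau-\mathcal P-\mathcal P^T)/\sinh\tau$. The covariance therefore lies between $\tau/C$ and $C/\tau$.

Consequently there is $r\le1$, with $1/r$ polynomial, for which the following holds except with probability $\beta$. All coordinates of two independent walkers are at most $1/r$ in modulus. Every pair difference of the bridges, rescaled to a standard bridge on $[0,1]$, has endpoints of modulus between $r$ and $1/r$.

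For the permanents we use the theorem of Jerrum, Sinclair and Vigoda [22]. It approximates the permanent of a nonnegative matrix within a factor $1\pm\beta$, with probability $1-\beta$, in time polynomial in the input length and $1/\beta$. We apply it to the three permanents in (11). Applied to minors with tolerance $\beta/N^2$, it also lets us draw $\mathcal P1,\mathcal P2,\dots$ successively, with total variation error $C\beta$.

A uniform time grid is inadequate for $\Theta$, since a pair can wind on very short scales. We use an adaptive grid.

**Lemma.** *Let $b(t)$ be a standard planar Brownian bridge on $[0,1]$ with $r\le|b(0)|,|b(1)|\le1/r$. With probability at least $1-\beta$, the change of its angle can be found from a number of values of $b$ that is polynomial in $1/r$ and $1/\beta$.*

*Proof.* Put $L=\lceil C/(\beta r^2)\rceil$, with $C$ large, and $\Lambda=2/r+8\sqrt L$. Write $b(t)=b(0)+t[b(1)-b(0)-W(1)]+W(t)$, where $W$ is a Brownian motion. We have $\Pr(\max_{t\le1}|W(t)|>x)\le4e^{-x^2/4}$. By a union bound, except with probability $8e^{-3L}$, on every dyadic interval of length $2^{-j}$ with $j\le L$ the bridge stays within $\Lambda2^{-j/2}$ of its value at the left end.

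Call such an interval *doubtful* if $|b|\le\Lambda2^{-j/2}$ at its left end. Starting from $[0,1]$, bisect doubtful intervals down to level $L$. On an interval that is not doubtful, the path stays in a disc that excludes the origin. Its change of angle is then the principal angle between its endpoints.

The density of $b(t)$ is at most $1/(2\pi t(1-t))$. Summing over left ends, the mean number of doubtful intervals of level $j$ is at most $1+j\Lambda^2$. By Markov's inequality, more than $4(L+L^2\Lambda^2)/\beta$ bisections are needed with probability at most $\beta/4$.

It remains to exclude a doubtful interval of level $L$. Such an interval requires $\min|b|\le\delta/2$, where $\delta=2\Lambda2^{-L/2}\le r/4$. For $t\le1/2$ we can write

$$
b(t)=(1-t)U\!\left(\frac t{1-t}\right),\qquad U(v)=b(0)+v\,b(1)+W'(v),
$$

with another Brownian motion $W'$. So we bound the probability that $U$ enters the disc $|U|\le\delta$ by time $1$.

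At every time $v$, $\Pr(|U(v)|\le\delta)\le4\delta^2/r^2$. For $v\ge r^2/4$ this follows from the maximum of the Gaussian density. For smaller $v$, the mean of $U(v)$ is at distance at least $r/2$ from the disc, and $e^{-r^2/8v}\le8v/r^2$. The mean time spent in the disc up to time $2$ is thus at most $8\delta^2/r^2$.

Now start $U$ in the disc. After a time $v\in[\delta^2,r^2]$, every point of the disc is within $2\delta+v/r\le3\sqrt v$ of its mean. So it is in the disc with probability at least $e^{-9/2}\delta^2/(2v)$. Integration gives a mean further time of at least $e^{-9/2}\delta^2\ln(r/\delta)$.

By the strong Markov property, the entrance probability is at most $8e^{9/2}/(r^2\ln(r/\delta))$. This is at most $\beta/4$ for our $L$. Time reversal covers $t\ge1/2$. ∎

Apply the lemma to each pair with tolerance $\beta/N^2$. Whenever a new time is requested, draw the positions of all bridges from their conditional Gaussian law.

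Let $\tilde s$ be the link computed in this way. We reduce its modulus to $Z$ if it is larger, and set it to zero if a time limit is exceeded. For independent walkers it can be coupled to $s$ so that $|\tilde s-s|\le C\beta Z$ except with probability $C\beta$. Its mean kernel $\tilde k$ therefore satisfies

$$
\|\tilde{\mathcal K}-\mathcal K\|\le\|\tilde k-k\|_{L^2(p\times p)}\le C\sqrt\beta\,Z . \tag{14}
$$

**Mean field for interacting fermions.** For model (2) the reference system will be a free Fermi gas in a mean field. For densities of total mass $N$, define

$$
D(\rho,\rho')=\iint\rho(\vec x)V(\vec x-\vec y)\rho'(\vec y),\qquad 
\mathcal T(\rho)=\int\left(\pi\rho^2+\tfrac12r^2\rho\right).
$$

Let $\mathcal E$ be the least Thomas–Fermi energy $\mathcal T(\rho)+\frac12D(\rho,\rho)$ among uniformly filled discs centered at the origin. A disc of radius $\ell$ has $\mathcal T=N^2/\ell^2+N\ell^2/4$. Thus

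$$
N^{3/2}\le\mathcal E\le N^{3/2}+\tfrac12V_0N^2 . \tag{15}
$$

Given $\rho$, put $v_\rho=\frac12r^2+V*\rho$ and $\rho'=(\mu-v_\rho)_+/2\pi$, with $\mu>0$ fixed by $\int\rho'=N$. This $\rho'$ minimizes $\mathcal T(\cdot)+D(\rho,\cdot)$. Hence

$$
\gamma=\mathcal T(\rho)+D(\rho,\rho)-\mathcal T(\rho')-D(\rho,\rho')\ge0 .
$$

Start from the best disc and repeat the Frank–Wolfe step $\rho\mapsto\rho+\alpha(\rho'-\rho)$, with $\alpha=1/(2(1+V_0)N)$. By convexity of $\mathcal T$, a step lowers the Thomas–Fermi energy by at least $\alpha\gamma-\alpha^2V_0N^2$. This exceeds $1/(4(1+V_0))$ while $\gamma>N$. After at most $4(1+V_0)\mathcal E$ steps we have a density $\rho$ with

$$
\gamma\le N,\qquad 
\mu N=\int(2\pi\rho'^2+v_\rho\rho')\le2[\mathcal T(\rho)+D(\rho,\rho)]\le4\mathcal E . \tag{16}
$$

Let $\sigma$ be the convolution of this $\rho$ with $e^{-r^2}/\pi$. Positive definiteness gives $D(\sigma,\sigma)\le D(\rho,\rho)$. Define

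$$
h=h_0+V*\sigma,\qquad \hat H=\sum_ih(i),\qquad 
c=\tfrac12D(\sigma,\sigma)+\tfrac12NV_0,\qquad 
Z=e^{\tau c}\operatorname{Tr}e^{-\tau\hat H},
$$

where the trace is over $N$ fermions.

We estimate $\ln Z+\tau E_0$ by the coherent state method [23]. Let $|\zeta\rangle$ be the standard Gaussian coherent state at $\zeta=(\vec r,\vec p)$, and let $d\zeta=d^2r\,d^2p/(2\pi)^2$. Put $y=\frac12(\vec p+\frac12B\hat z\times\vec r)^2$ and $\kappa=1+B^2/8$. Gaussian integration gives

$$
\langle\zeta|h_0|\zeta\rangle=y+\tfrac12r^2+\kappa,\qquad 
h=\int(y+v_\rho-\kappa)\,|\zeta\rangle\langle\zeta|\,d\zeta .
$$

Lieb's variational principle [24] states that, for $V\ge0$, the Hartree–Fock energy of any one-particle operator $0\le\Gamma\le1$ of trace $N$ is at least $E_0$. Take $\Gamma=\int_{y\le2\pi\rho}|\zeta\rangle\langle\zeta|\,d\zeta$, whose density is $\sigma$. Dropping the nonpositive exchange energy, we get

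$$
E_0\le\mathcal T(\rho)+\kappa N+\tfrac12D(\sigma,\sigma). \tag{17}
$$

The Berezin–Lieb inequality [25] states that $\operatorname{Tr}\phi(h)\le\int\phi(f)\,d\zeta$ if $\phi$ is convex and $h=\int f\,|\zeta\rangle\langle\zeta|\,d\zeta$. Bound the canonical trace by the grand canonical one at chemical potential $\mu-\kappa$. This gives

$$
\ln\operatorname{Tr}e^{-\tau\hat H}\le-\tau(\mu-\kappa)N
+\frac1{2\pi}\int d^2r\int_0^\infty dy\,\ln\left(1+e^{-\tau(y+v_\rho-\mu)}\right).
$$

Use $\ln(1+e^{-x})\le(-x)_++e^{-|x|}$. The first part contributes $\tau\pi\int\rho'^2$. Since $v_\rho\ge r^2/2$, the second contributes at most

$$
\frac1{\pi\tau}\int e^{-\tau(r^2/2-\mu)_+}\,d^2r=\frac{2\mu}\tau+\frac2{\tau^2}.
$$

Moreover, $\mu N-\pi\int\rho'^2=\mathcal T(\rho')+D(\rho,\rho')$. Adding $\tau c$ and (17), we obtain

$$
\ln Z+\tau E_0\le\tau\left(\gamma+2\kappa N+\tfrac12NV_0\right)+\frac{2\mu}\tau+\frac2{\tau^2}.
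$$

Now put $\eta=3+B^2/4+V_0/2$ and $\tau=\sqrt{\mathcal E/\eta}\,/N$. By (15), $\tau\le1$. By (15) and (16),

$$
\ln Z+\tau E_0\le S,\qquad S=9\sqrt{\eta\mathcal E}+2\eta\sqrt N . \tag{18}
$$

**Green function of interacting fermions.** In this part, "polynomial" means polynomial in $N$, $\eta$ and $1/\varepsilon$.

Let $P$ project on the eigenfunctions of $h_0$ with energy at most $E_c$. Let $\Pi$ be the corresponding $N$-fermion projector, and let $E_P\ge E_0$ be the lowest eigenvalue of $\Pi H\Pi$ on its range.

For a normalized ground state $\Psi$, the number $x=\|(1-\Pi)\Psi\|$ obeys $x^2\le E_0/E_c$. The projector $\Pi$ commutes with $\sum_ih_0(i)\ge0$, and the interaction has norm at most $V_0N^2/2$. Testing with $\Pi\Psi$ gives $(1-x^2)E_P\le E_0+V_0N^2x$. As $E_0$ is polynomial by (17), a polynomial $E_c$ ensures $E_P\le E_0+\varepsilon/4$. The rank of $P$ is then polynomial too.

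Introduce the auxiliary field $\varphi(\vec r)=\sqrt{2V_0}\cos(\vec k\cdot\vec r+\theta)$, with $\theta$ a uniform angle. Its covariance is $V$. For $F=\sum_i\varphi(\vec r_i)-\int\varphi\sigma$, expansion of the square gives

$$
H=\hat H+\tfrac12\mathbb EF^2-c .
$$

This is the usual mean-field shift of auxiliary-field calculations [2]. With $\hat H_P=\Pi\hat H\Pi$ and $\delta=\tau/J$, define on the range of $\Pi$

$$
O=e^{\delta c}\,e^{-\delta\hat H_P/2}\,\Pi e^{i\sqrt\delta F}\Pi\,e^{-\delta\hat H_P/2}.
$$

The fields $F$ and $-F$ have the same law, so $\mathbb EO$ is Hermitian. If $\Lambda_0$ is a polynomial bound for $\|\hat H_P\|$, $c$ and $\|F\|^2$, then

$$
\mathbb EO=1-\delta\,\Pi H\Pi+O(\delta^2\Lambda_0^2).
$$

For a polynomial integer $J$, the operator $K=(\mathbb EO)^J$ is therefore positive, with

$$
\|K\|=\lambda=e^{-\tau E},\qquad |E-E_0|\le\varepsilon/2 . \tag{19}
$$

With independent fields, $K=\mathbb E[O_J\cdots O_1]$. Every such product has the form $e^{\tau c+i\vartheta}\wedge^NU$, where $\vartheta$ is real and $U$ is a one-particle matrix. The singular value decomposition of $U$ gives

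$$
\wedge^NU=\sum_Ia_I\,|x_I\rangle\langle y_I| .
$$

Here $I$ runs over sets of $N$ indices, $a_I$ is the product of the corresponding singular values, and $x_I,y_I$ are normalized Slater determinants.

Put $a_*=\sum_Ia_I$, the trace norm of $\wedge^NU$. The factors $\Pi e^{i\sqrt\delta F}\Pi$ are contractions. Hölder's inequality for Schatten norms and the min-max principle give, for every choice of fields,

$$
e^{\tau c}a_*\le e^{\tau c}\,\|e^{-\delta\hat H_P/2}\|_{2J}^{2J}
=e^{\tau c}\operatorname{Tr}e^{-\tau\hat H_P}\le Z . \tag{20}
$$

A walker $\omega$ now consists of the $J$ fields and a set $I$ drawn with probability $a_I/a_*$. The recursion for elementary symmetric polynomials computes $a_*$ and draws $I$, one index at a time, in polynomial time. Attach to the walker the vectors

$$
\Phi_\omega=x_I,\qquad \Phi'_\omega=e^{\tau c-i\vartheta}a_*\,y_I .
$$

Then $K=\mathbb E|\Phi_\omega\rangle\langle\Phi'_\omega|$. We take the link $s=\langle\Phi'_{\omega'}|\Phi_\omega\rangle$. It is a known factor times an $N\times N$ determinant, and $|s|\le Z$ by (20).

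Define $\mathcal Af=\mathbb E[f(\omega)\Phi_\omega]$ and $\mathcal Bf=\mathbb E[f(\omega)\Phi'_\omega]$ on $L^2(p)$. Then $\|\mathcal A\|\le1$, $\|\mathcal B\|\le Z$, $K=\mathcal A\mathcal B^*$ and $\mathcal K=\mathcal B^*\mathcal A$. Thus $\lambda$ is an eigenvalue of $\mathcal K$, and $\mathcal K^t=\mathcal B^*K^{t-1}\mathcal A$. It follows that

$$
\lambda^t\le\|\mathcal K^t\|\le Z\lambda^{t-1}\qquad(t\ge1). \tag{21}
$$

## III. Discussion of the results

We now combine these constructions with Theorem 1. In both results, the median of $O(\ln(1/\beta))$ independent runs raises the probability of success to $1-\beta$.

**Theorem 2 (anyons).** *For model (1), let $\Delta\ge1$ satisfy $E_0\le N+\Delta$. The method gives $|E_{SIM}-E_0|\le\varepsilon$ with probability at least $3/4$. It uses $e^{C\Delta^{2/3}}\varepsilon^{-2}$ links and total time at most $e^{C\Delta^{2/3}}(N/\varepsilon)^C$. In particular, for all $N$ and $0\le\nu\le1$, the time is at most*

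$$
\exp(C\nu^{1/3}N)\,(N/\varepsilon)^C .
$$

*Proof.* Take $\tau=\Delta^{-1/3}$ and $\lambda=e^{-\tau E_0}$. By (13), $R=\exp(6\Delta^{2/3})$ is admissible. Use $q=2$ in (5).

Choose $\beta=(CRn)^{-2}$ so that (14) is at most $\lambda/(4(n+1))$. For $t\le n+1$, expansion of the power and (12) give

$$
\|\tilde{\mathcal K}^t-\mathcal K^t\|\le(e^{1/4}-1)\lambda^t\le\lambda^t/2 .
$$

So the computed links satisfy (6), and Theorem 1 applies. There are $nMd$ links, each of cost polynomial in $N$, $1/\tau$ and $1/\beta$.

It remains to bound $\Delta$. For $\nu N\le1$, the eigenfunction $\prod_{i<j}r_{ij}^\nu\exp(-\frac12\sum_ir_i^2)$ of [26] gives $E_0\le N+\nu N(N-1)/2$.

For $\nu N\ge1$ we use a bound of Lundholm and Seiringer [19]: the Dirichlet ground state energy of $\sum_i(\vec p_i+\vec A_i)^2$ in the unit square is at most $C(N+\nu N^2)$. Scaling to a centered square of side $\ell$ gives $E_0\le C\nu N^2/\ell^2+N\ell^2/4$. Take $\ell^2=\sqrt{\nu N}$.

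In both cases $\Delta=\max(1,C\sqrt\nu\,N^{3/2})$ is admissible. ∎

**Theorem 3 (interacting fermions).** *For model (2), the method gives $|E_{SIM}-E_0|\le\varepsilon$ with probability at least $3/4$, in time at most $e^{CS}(N/\varepsilon)^C$, with $S$ defined in (18). For fixed $B$ and $V$:*

- *$S=O(N^{3/4})$ if $V$ is integrable;*
- *$S=O(N^{5/6})$ if $V(\vec r)\le e^2/r$;*
- *$S=o(N)$ whenever $V$ tends to zero at infinity.*

*Proof.* By (18) and (19), $Z/\lambda\le e^{S+1}$. By (21), condition (6) holds with $q=R=e^{S+1}$. Theorem 1 and (19) bound the error by $3\varepsilon/4$. Every walker and link has polynomial cost, and powers of $\eta\le S$ are absorbed in $e^{CS}$.

For fixed $B$ and $V$ we have $S=O(\sqrt{\mathcal E})$. Consider a uniform disc of radius $\ell$. If $V$ is integrable, then $D\le\|V\|_1N^2/(\pi\ell^2)$, and $\ell=N^{1/4}$ gives $\mathcal E=O(N^{3/2})$. If $V\le e^2/r$, then $D\le2e^2N^2/\ell$, and $\ell=N^{1/3}$ gives $\mathcal E=O(N^{5/3})$. If $V$ tends to zero at infinity, the latter radius gives $\mathcal E=o(N^2)$. ∎

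Theorem 3 needs neither weak coupling nor a closed shell, and the ground state may be degenerate. The softening length $a$ of the Coulomb potential may also shrink with $N$. By (18), $S=o(N)$ as long as $aN^{1/3}\to\infty$. This allows $a$ to be far below the distance $N^{-1/6}$ between particles in the disc used above.

The gain over the exact methods [3,4] has a simple origin. If each walker carries its phase for a time $t$, the usual estimate of the relative variance is $e^{2t\Delta}$, where $\Delta$ is the energy difference from the phase-free system. The time $t$ must grow as $\varepsilon$ decreases. In (3) the phases are averaged after every short step $\tau$. We pay only for $\tau\Delta$ and for the thermal spread of the reference system during that step. Balancing the two gives the exponents in Table 1.

The condition on the number of parents in Theorem 1 is sharp up to a constant. If $|s|=Z=R\lambda$ for every link, then (3) gives $\mathbb Em_t\ge(R^2/d)\lambda^2\,\mathbb Em_{t-1}$. For $d<R^2$, the mean square weight then outgrows the signal $\lambda^{2t}$ exponentially.

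The results have limits. For anyons at fixed $\nu>0$, the bound is still exponential in $N$. The unsoftened Coulomb potential is not covered. The memory grows with $R$, and the constants are large. We report no simulations: the theorems establish the accuracy and the asymptotic cost of the method, not its speed at small $N$.

**Table 1.** Order of the time step and of the logarithm of the cost at large $N$. The total time is $R^C(N/\varepsilon)^C$.

| System | Reference system | $\tau$ | $\ln R$ |
|---|---|---|---|
| Anyons, fixed $\nu>0$ | free bosons | $\nu^{-1/6}N^{-1/2}$ | $\nu^{1/3}N$ |
| Anyons, fixed $\nu N>0$ | free bosons | $N^{-1/3}$ | $N^{2/3}$ |
| Fermions, integrable $V$ | mean-field Fermi gas | $N^{-1/4}$ | $N^{3/4}$ |
| Fermions, softened Coulomb $V$ | mean-field Fermi gas | $N^{-1/6}$ | $N^{5/6}$ |
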